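# The optimal spectral enclosure for non-self-adjoint discrete Dirac operators with summable potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which points outside the essential spectrum are eigenvalues of a one-dimensional discrete Dirac operator with a complex matrix potential of $\ell^1$-norm at most $Q$. The enclosure of Cassano, Ibrogimov, Krejčiřík and Štampach turns out to be optimal only where the free resolvent is diagonally dominant. We also give a smaller explicit enclosure, whose cubic correction in $Q$ is sharp in the massless case. Finally, the least norm that produces an eigenvalue in the interior of the essential spectrum is shown to be $2$ for every mass.

## 1 Introduction

### 1.1 Motivation and state of the art

Abramov, Aslanyan and Davies [1] found the optimal disk containing the discrete eigenvalues of a Schrödinger operator on the line with a complex integrable potential. A Dirac analogue is due to Cuenin, Laptev and Tretter [3]. For discrete Schrödinger operators with $\ell^1$-potentials, optimal enclosures are known on the line [5] and on the half-line [6]. In each of these works, sharpness is tested on potentials concentrated at one point.

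The discrete Dirac operator was treated by Cassano, Ibrogimov, Krejčiřík and Štampach [2]. They proved an explicit enclosure and a refinement of it. They reached a part of the boundary of the refinement with one-site potentials and left the rest undecided. We know of no later improvement.

Here we find the optimal enclosure, for which one-site potentials do not suffice. We use the fact that the norm of a complex symmetric matrix is given by an antilinear eigenvalue problem. This goes back to Takagi; see [7] for its use in spectral theory and [8] for a related observation in control theory.

### 1.2 Mathematical model

Let $m\ge0$. For $\psi_n=(x_n,y_n)^T$, the free operator in $\ell^2(\mathbb Z,\mathbb C^2)$ acts by
$$
(D_0\psi)_n=\begin{pmatrix}y_n-y_{n-1}-mx_n\\ x_n-x_{n+1}+my_n\end{pmatrix}.
$$
Its spectrum is $\sigma(D_0)=[-\sqrt{m^2+4},-m]\cup[m,\sqrt{m^2+4}]$. We put $D_V=D_0+V$, where $V=\bigoplus_nV_n$ with $V_n\in\mathbb C^{2\times2}$ and $\|V\|_1=\sum_n|V_n|<\infty$. Here $|\cdot|$ is the Euclidean norm of a vector or the operator norm of a matrix, and $|\cdot|_{\rm HS}$ is the Hilbert–Schmidt norm. The optimal enclosure is the set
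$$
\Omega_Q:=\bigcup_{\|V\|_1\le Q}\sigma_{\rm p}(D_V),\qquad Q>0.
$$

For $\lambda\notin\sigma(D_0)$, define $k$ by $\lambda^2=m^2+2-k-k^{-1}$ and $0<|k|<1$. By [2, Sec. 2], the resolvent $R=(D_0-\lambda)^{-1}$ has blocks $R_{ij}=T_{j-i}$, where, for $j\ge1$,
$$
T_0=\frac1{k^{-1}-k}\begin{pmatrix}\lambda-m&1-k\\1-k&\lambda+m\end{pmatrix},\qquad
T_j=T_{-j}^T=\frac{k^j}{k^{-1}-k}\begin{pmatrix}\lambda-m&1-k\\1-k^{-1}&\lambda+m\end{pmatrix}.
$$
Theorem 1 of [2] states that every $\lambda\in\Omega_Q$ satisfies
$$
\sqrt{|\lambda^2-m^2||\lambda^2-m^2-4|}\le(|\lambda-m|+|\lambda+m|)\,Q. \tag{1.1}
$$
Outside $\sigma(D_0)$, Theorem 3 of [2] refines this to
$$
Q\,h_\infty(\lambda)\ge1,\qquad h_\infty:=\max\{|T_0|,|T_1|\}. \tag{1.2}
$$
By Theorem 5 of [2], equality in (1.2) is realised when $|T_1|\le|T_0|$.

### 1.3 Main results

For $\lambda\notin\sigma(D_0)$, let $N(\lambda):=3+\lfloor(1-|k|)^{-1}\rfloor$ and
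$$
h(\lambda):=\max\Bigl\{\Bigl|\sum_{i,j=1}^{N(\lambda)}f_i^TT_{j-i}f_j\Bigr|\ :\ f_i\in\mathbb C^2,\ \sum_i|f_i|=1\Bigr\}. \tag{1.3}
$$
There is no complex conjugation in this form.

**Theorem 1.** *For every $m\ge0$ and $\lambda\notin\sigma(D_0)$,*
$$
\min\{\|V\|_1:\lambda\in\sigma_{\rm p}(D_V)\}=1/h(\lambda).
$$
*The minimum is attained by a potential with diagonal blocks, supported in $N(\lambda)$ consecutive sites. In particular, for every $Q>0$,*
$$
\Omega_Q\setminus\sigma(D_0)=\{\lambda\notin\sigma(D_0): Q\,h(\lambda)\ge1\}.
$$

The next theorem answers the optimality question of [2, Sec. 5]. None of the boundary points left undecided there is attained.

**Theorem 2.** *One has $|T_0|\le h\le h_\infty$, and $h=h_\infty$ if and only if $|T_1|\le|T_0|$. If $|T_1|>|T_0|$, then*
$$
h\le|T_1|-\min\bigl\{\tfrac13(|T_1|-|T_0|),\ (1-|k|)|T_1|\bigr\}.
$$

This estimate degenerates as $\lambda$ approaches $\sigma(D_0)$. To state one that does not, put
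$$
v:=\frac{\max_\pm|\lambda\pm m|}{|\lambda-m|+|\lambda+m|},\qquad d:=\frac{|\det T_0|}{|T_0|_{\rm HS}^2},
$$
and let $\eta$ be the unique solution in $(0,\frac13)$ of
$$
\eta(1-\eta)^2=\frac{d^2}{4v}. \tag{1.4}
$$

**Theorem 3.** *For every $m\ge0$ and $\lambda\notin\sigma(D_0)$, one has $h(\lambda)\le(1-\eta)|T_0|_{\rm HS}$.*

As $\lambda$ tends to an interior point of $\sigma(D_0)\subset\mathbb R$, the ratio $|T_1|/|T_0|_{\rm HS}$ tends to $1$ and $\eta$ has a positive limit; see Section 2. Near every such point, and for every mass, Theorem 3 therefore improves (1.2) by a fixed factor. It also improves (1.1) directly.

**Corollary 1.** *For all $m\ge0$ and $Q>0$, every $\lambda\in\Omega_Q$ satisfies*
$$
\sqrt{|\lambda^2-m^2||\lambda^2-m^2-4|}\le(|\lambda-m|+|\lambda+m|)\,Q-\tfrac14\min\{Q^3,2Q\}\,\min_\pm|\lambda\pm m|. \tag{1.5}
$$

**Corollary 2.** *For all $m\ge0$ and $\lambda\notin\sigma(D_0)$,*
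$$
|T_0|\le h(\lambda)\le\frac{1+\sqrt5}{2\sqrt2}\,|T_0|. \tag{1.6}
$$

The constants $\frac14$ and $(1+\sqrt5)/(2\sqrt2)=1.144\ldots$ are the best ones valid for all masses, by Theorem 5 below.

We turn to embedded eigenvalues. Let $\mathcal E$ be the boundary of $\sigma(D_0)$ in $\mathbb R$. Each $\lambda\in\sigma(D_0)\setminus\mathcal E$ determines $\theta\in(0,\pi/2]$ through $\lambda^2=m^2+4\cos^2\theta$. The value $\theta=\pi/2$ occurs only for $m=\lambda=0$.

**Theorem 4.** *Let $m\ge0$.*

1. *If $0<Q<2$, then $\Omega_Q\cap\sigma(D_0)=\mathcal E$.*
2. *The set $\Omega_2\cap\sigma(D_0)$ consists of $\mathcal E$ and the points for which $\theta/\pi$ is a fraction with odd denominator.*
3. *If $Q>2$, then $\Omega_Q$ contains $\sigma(D_0)$, except possibly for the finitely many points where $\theta/\pi$ has an even reduced denominator $q\le\pi/(Q-2)$.*

For comparison, [2, Cor. 1] excludes embedded eigenvalues from subintervals for certain $Q<1$. By [2, Rem. 1], they are absent from the interior if no off-diagonal entry of any $V_n$ equals $-1$, which is automatic for $Q<1$.

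**Remark 1.** The function $h$ is a finite-dimensional maximum and not a closed expression. Theorem 6 shows that, for $m=0$, no fixed number of sites can replace $N(\lambda)$. We do not claim that Theorem 3 is sharp for a fixed $m>0$. Theorems 1 and 4 determine $\Omega_Q$ completely for $Q\le2$, and up to the stated finite set for $Q>2$.

### 1.4 Organization of the paper

Section 2 gives a normal form of the free resolvent. Section 3 contains a symmetric Birman–Schwinger bound and a study of its extremals. The results above are proved in Section 4, and their sharpness is treated in Section 5.

## 2 The free resolvent

Fix $\lambda\notin\sigma(D_0)$, choose $z$ with $z^2=-k$, and put $s=|z|$. Set
$$
w_0=\frac{|\lambda-m|}{|\lambda-m|+|\lambda+m|},\qquad w_1=1-w_0,\qquad
\gamma=\frac{|\lambda-m|+|\lambda+m|}{\sqrt{|\lambda^2-m^2||\lambda^2-m^2-4|}}.
$$
The denominator of $\gamma$ equals $|k^{-1}-k|$. We have $v=\max\{w_0,w_1\}$, and we write $w=\min\{w_0,w_1\}$.

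Since $\lambda^2-m^2=(z+z^{-1})^2$, there is a matrix $\rho=\operatorname{diag}(\rho_0,\rho_1)$ with $\rho_0^2=\lambda-m$, $\rho_1^2=\lambda+m$ and $\rho_0\rho_1=z+z^{-1}$. Then, for $j\ge1$,
$$
(k^{-1}-k)T_0=\rho\begin{pmatrix}1&z\\z&1\end{pmatrix}\rho,\qquad
(k^{-1}-k)T_j=(-z^2)^j\rho\begin{pmatrix}1&z\\z^{-1}&1\end{pmatrix}\rho .
$$
Label the two components at site $n$ by $2n$ and $2n+1$, and extend $w_\alpha$ with period $2$. Absorbing phases and signs into a diagonal unitary $U$, we obtain
$$
R=\gamma\,UG_zU,\qquad (G_z)_{\alpha\alpha'}=\sqrt{w_\alpha w_{\alpha'}}\,z^{|\alpha-\alpha'|}. \tag{2.1}
$$
In block form,
$$
f^TG_zf=\sum_if_i^TAf_i+2\sum_{i<j}z^{2(j-i)-1}(a^Tf_i)(b^Tf_j), \tag{2.2}
$$
where
$$
A=\begin{pmatrix}w_0&z\sqrt{vw}\\z\sqrt{vw}&w_1\end{pmatrix},\qquad
a=\begin{pmatrix}z\sqrt{w_0}\\ \sqrt{w_1}\end{pmatrix},\qquad
b=\begin{pmatrix}\sqrt{w_0}\\ z\sqrt{w_1}\end{pmatrix}.
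$$
With $\nu:=|A|_{\rm HS}$ we have $|T_0|_{\rm HS}=\gamma\nu$, $|T_1|=\gamma s|a||b|$, and
$$
\nu^2=1-2vw(1-s^2)\ge\frac{1+s^2}2\ge s^2,\qquad
0<d=\frac{vw|1-z^2|}{\nu^2}\le2vw\le\frac12 . \tag{2.3}
$$
Since $|a|,|b|\le1$, it follows that
$$
h_\infty\le|T_0|_{\rm HS}\le\sqrt2\,|T_0|. \tag{2.4}
$$

**Lemma 1.** *The number $\eta$ in (1.4) is well defined. Put*
$$
H=1-\eta,\qquad E=1-2\eta,\qquad \kappa=\frac{2\eta(v-\eta)}{1-3\eta},\qquad c=\frac{4HE}w-12(v-\eta).
$$
*Then*
$$
\eta\le\tfrac25w\le\tfrac15,\qquad 2HE\ge1,\qquad 0<\kappa\le\min\{2\eta,E/2\},\qquad c>\tfrac15 .
$$

*Proof.* The function $x(1-x)^2$ increases from $0$ to $\frac4{27}$ on $[0,\frac13]$. By (2.3), $d^2/(4v)\le vw^2\le\frac18$, so $\eta$ exists. The bound $\eta\le\frac25w$ follows from
$$
\tfrac25w(1-\tfrac25w)^2\ge\tfrac{32}{125}w>\tfrac14w\ge vw^2.
$$
The identity $E(2HE-1)=1-8\eta H^2$ gives $2HE\ge1$.

Next, $v-\eta\le1-\frac72\eta$. This yields $\kappa\le2\eta$. It also yields $\kappa\le E/2$, because
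$$
E(1-3\eta)-4\eta(1-\tfrac72\eta)=(1-4\eta)(1-5\eta)\ge0.
$$
Finally, for fixed $w$, the expression $c$ decreases in $\eta\in[0,\frac15]$. Its value at $\eta=\frac25w$ is
$$
\frac4w+\frac{452}{25}w-\frac{84}5\ \ge\ \frac25\sqrt{1808}-\frac{84}5\ >\ 17-\frac{84}5=\frac15. \qquad\square
$$

## 3 The Birman–Schwinger principle

If $K$ is bounded and $K^T=K$, then
$$
\|K\|=\sup_{\|g\|_2=1}|g^TKg|. \tag{3.1}
$$
This classical identity follows from the parallelogram law and the formula
$$
4g^TKg'=(g+g')^TK(g+g')-(g-g')^TK(g-g').
$$
We write $\|f\|_1=\sum_n|f_n|$ for $f\in\ell^1(\mathbb Z,\mathbb C^2)$.

**Lemma 2.** *For $\lambda\notin\sigma(D_0)$, one has $h=\sup_{\|f\|_1=1}|f^TRf|\ge|T_0|$. There is an $f$ supported in $N(\lambda)$ consecutive sites such that $\|f\|_1=1$ and*
$$
(Rf)_n=h\,\bar f_n/|f_n|\quad\text{whenever }f_n\ne0. \tag{3.2}
$$

*Proof.* Let $I$ be a finite interval. Let $h_I$ be the maximum of $|f^TRf|$ over $f$ supported in $I$ with $\|f\|_1=1$. One-site vectors and (3.1) give $h_I\ge|T_0|$.

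Choose a maximiser with $f^TRf=h_I$. The function $g\mapsto\operatorname{Re}g^TRg-h_I\|g\|_1^2$, on vectors supported in $I$, is maximal at $f$. Differentiating it in $g_n$ at the sites where $f_n\ne0$ gives (3.2) with $h_I$ in place of $h$.

Let $i$ and $i+L$ be the extreme points of the support of $f$, and suppose $L\ge2$. We have $|T_j|\le h_\infty|k|^{\max\{|j|-1,0\}}$, and $x+y\le1+xy$ for $x,y\in[0,1]$. Together with (2.4), this gives
$$
\sqrt2\,h_\infty\le2h_I=|(Rf)_i|+|(Rf)_{i+L}|
\le\sum_{j=0}^L\bigl(|T_j|+|T_{j-L}|\bigr)|f_{i+j}|\le h_\infty(1+|k|^{L-2}).
$$
Hence $e^{-(L-2)(1-|k|)}\ge\sqrt2-1>e^{-1}$, so $L+1\le N(\lambda)$. The same bound is trivial for $L<2$.

By translation invariance, $h_I=h$ whenever $I$ has at least $N(\lambda)$ sites. The form is continuous on $\ell^1$ and finitely supported vectors are dense, so the lemma follows. $\square$

**Lemma 3.** *Let $\lambda\in\sigma_{\rm p}(D_V)\setminus\sigma(D_0)$. Let $W$ be multiplication by the scalar sequence $|V_n|^{1/2}$, and put $K=WRW$. Then*
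$$
1\le\|K\|\le h(\lambda)\|V\|_1.
$$

*Proof.* Write $V=WCW$ with $\|C\|\le1$. An eigenvector satisfies $\psi=-RV\psi$. Thus $W\psi\ne0$ and $W\psi=-KCW\psi$, which gives $\|K\|\ge1$.

For $\|g\|_2=1$, Lemma 2 and the Cauchy–Schwarz inequality give $|g^TKg|\le h\|Wg\|_1^2\le h\|V\|_1$. Since $K^T=K$, identity (3.1) applies. $\square$

## 4 Proofs

### 4.1 Proof of Theorem 1

Lemma 3 gives $\|V\|_1\ge1/h$ whenever $\lambda\in\sigma_{\rm p}(D_V)$.

Conversely, take $f$ from Lemma 2 and put $\psi=Rf$. Define a diagonal matrix $V$ as follows. Its entry at a scalar index $\alpha$ is $-f_\alpha/\psi_\alpha$ if $f_\alpha\ne0$, and $0$ otherwise. By (3.2), the nonzero entries at site $n$ are well defined and have modulus $|f_n|/h$. Therefore $\|V\|_1=1/h$ and $V\psi=-f=-(D_0-\lambda)\psi$. $\square$

### 4.2 Proof of Theorem 2

The lower bound is part of Lemma 2. Let $\|f\|_1=1$ and $t_i=|f_i|$. Then
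$$
|f^TRf|\le\sum_{i,j}|T_{j-i}|t_it_j\le h_\infty .
$$
In particular, $h=h_\infty$ if $|T_1|\le|T_0|$.

Now let $|T_1|>|T_0|$. Put $S_0=\sum_it_i^2$ and $S_2=\sum_{|i-j|\ge2}t_it_j$. Then
$$
|T_1|-|f^TRf|\ge(|T_1|-|T_0|)S_0+(1-|k|)|T_1|S_2 .
$$
Since $2\sum_it_it_{i+1}\le2S_0$, we have $3S_0+S_2\ge1$, and the estimate follows. $\square$

### 4.3 Proof of Theorem 3

We bound the contribution of each site to (2.2) in terms of its own weight $t$ and the total weights $l$ and $r$ to its left and right. The bound contains a correction $\kappa J$ whose weighted sum over all sites vanishes.

**Lemma 4.** *Let $l,r\ge0$, $t>0$ and $l+t+r=1$. Put*
$$
\Lambda=\Lambda(l,t,r):=\max_{|u|=1}\Bigl(\frac t\nu|u^TAu|+r|a^Tu|^2+l|b^Tu|^2\Bigr),\qquad
J:=(1-t)(1-2t)-6lr.
$$
*Then $\Lambda\le H+\kappa J$.*

*Proof.* Write $p=lr$, $\tau=1-2t$ and $B=r/w_1+l/w_0$. Note that $2J=\tau(1+\tau)-12p$.

*Step 1: an equation for $\Lambda$.* Let $P=\Lambda-r\bar aa^T-l\bar bb^T$. We have
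$$
r|a|^2+l|b|^2=1-t-\tfrac12(1-\nu^2)B,\qquad |\det(a,b)|^2=\frac{\nu^4d^2}{vw}.
$$
Therefore
$$
\det P=\Lambda(\Lambda-1+t)+\tfrac12(1-\nu^2)\Lambda B+\frac{\nu^4d^2p}{vw}. \tag{4.1}
$$

The real quadratic form $u^*Pu-\frac t\nu\operatorname{Re}u^TAu$ is non-negative and vanishes at some $u\ne0$. For this vector, $Pu=\frac t\nu\bar A\bar u$. Denoting the adjugate by $\#$, we obtain
$$
0=\det\begin{pmatrix}P&-\frac t\nu\bar A\\-\frac t\nu A&\bar P\end{pmatrix}
=(\det P)^2-\frac{t^2}{\nu^2}\operatorname{tr}\bigl(\bar P^{\#}AP^{\#}\bar A\bigr)+t^4d^2.
$$
The expansion follows from the Schur complement formula for invertible $P$, and by continuity in general.

Here $P^\#=\Lambda-r\hat a\hat a^*-l\hat b\hat b^*$, with $\hat a=(\sqrt{w_1},-z\sqrt{w_0})^T$ and $\hat b=(-z\sqrt{w_1},\sqrt{w_0})^T$. These vectors satisfy
$$
A\hat a=(\det A)\,(w_1^{-1/2},0)^T,\qquad A\hat b=(\det A)\,(0,w_0^{-1/2})^T.
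$$
The trace equals
$$
\nu^2\Lambda^2-2\Lambda\bigl(r|A\hat a|^2+l|A\hat b|^2\bigr)+r^2|\hat a^TA\hat a|^2+l^2|\hat b^TA\hat b|^2+2p|\hat a^TA\hat b|^2.
$$
Since $|\det A|=\nu^2d$, we arrive at
$$
(\det P)^2=t^2\Bigl[\Lambda^2-2\nu^2d^2\Lambda B+d^2\bigl(\nu^2(r^2+l^2+2s^2p)-t^2\bigr)\Bigr]. \tag{4.2}
$$
This step is also valid for $s=1$.

*Step 2: elimination of $\nu$.* Suppose from now on that $\Lambda>H+\kappa J$. From $p\le(1-t)^2/4$ we get $J\ge-\frac12(1-t^2)$. Using $\kappa\le2\eta$ and $\kappa\le H-\frac12$ from Lemma 1, we find
$$
\Lambda>1-2\eta\ge v,\qquad \Lambda>H-\kappa(1-t)\ge tH+\tfrac12(1-t). \tag{4.3}
$$
The last term in the bracket of (4.2) is at most $d^2\tau$. Moreover,
$$
(\det P)^2\ge2t\Lambda E\det P-t^2\Lambda^2E^2 .
$$
Divide by $2t\Lambda$, insert (4.1), and use $\frac12(1+E^2)=E+2\eta^2$. The result is
$$
E\Lambda(1-\Lambda)+2\eta^2t\Lambda+\frac{td^2\tau}{2\Lambda}
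\ \ge\ \tfrac12E(1-\nu^2)\Lambda B+\frac{E\nu^4d^2p}{vw}+t\nu^2d^2B. \tag{4.4}
$$

We have $B\ge4\sqrt p$ and $1-t\ge2\sqrt p$, so $8p\le(1-t)B$. Also $d^2\le vw\le\frac14\le\frac12HE$. Hence the right side of (4.4), minus the same expression with $\nu$ replaced by $1$, is
$$
(1-\nu^2)\Bigl[\tfrac12E\Lambda B-\frac{E(1+\nu^2)d^2p}{vw}-td^2B\Bigr]
\ge(1-\nu^2)\frac{EB}2\Bigl[\Lambda-\frac{1-t}2-tH\Bigr].
$$
This is non-negative by (4.3). We may thus put $\nu=1$ in (4.4). Using $B\ge(1-t)/v$ and $d^2=4v\eta H^2$, we get
$$
E\Lambda(1-\Lambda)+\eta^2(1-\tau)\Lambda\ \ge\ \eta H^2\Bigl[\frac{4Ep}w+1-\tau^2-\frac{v\tau(1-\tau)}\Lambda\Bigr]. \tag{4.5}
$$

*Step 3: the contradiction.* Write $\Lambda=H(1+\eta X)$. Then $1-\Lambda=\eta(1-HX)$ and $H/\Lambda=1-\eta XH/\Lambda$. After division by $\eta H$, inequality (4.5) becomes
$$
\Delta+\eta HEX^2+\eta\beta\tau X+(2v-1)\tau^2+cp\le0, \tag{4.6}
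$$
where
$$
\Delta=H(1-3\eta)X-2(v-\eta)J=\frac{1-3\eta}{\eta}(\Lambda-H-\kappa J)>0,\qquad
\beta=\eta+\frac{(1-\tau)vH}\Lambda>0.
$$
If $\tau X\ge0$, then (4.6) is impossible. Two cases remain.

Suppose $\tau<0<X$. Then $J\le0$ and $\Lambda>H$, so $\beta\le\eta+2v\le2-4\eta$. Since $\eta\le\frac15$,
$$
\Delta+\eta\beta\tau X\ge(1-6\eta+7\eta^2)X>0.
$$
This contradicts (4.6).

Suppose $X<0<\tau$. Then $\Delta>0$ forces $J<0$, that is, $\tau(1+\tau)<12p$. By (4.3), $\beta\le1-H\tau\le1-\frac45\tau$. We use
$$
\tau(1-\tfrac45\tau)^2\le\tfrac4{25}(1+\tau),\qquad 0\le\tau\le1.
$$
This is clear for $\tau\le\frac4{25}$. For larger $\tau$, the left side is at most $\frac5{27}<\frac4{25}\cdot\frac{29}{25}$. Since $\eta/(4HE)\le\frac5{48}$, we conclude that
$$
\eta HEX^2+\eta\beta\tau X\ge-\frac{\eta\beta^2\tau^2}{4HE}\ge-\frac{\tau(1+\tau)}{60}>-\frac p5 .
$$
As $c>\frac15$, this again contradicts (4.6). $\square$

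*Proof of Theorem 3.* Let $f$ be finitely supported with $\|f\|_1=1$. On its support, write $f_i=t_iu_i$ with $t_i>0$ and $|u_i|=1$. Put $l_i=\sum_{j<i}t_j$ and $r_i=\sum_{j>i}t_j$. In (2.2), use $s\le\nu$ and
$$
2|a^Tu_i||b^Tu_j|\le|a^Tu_i|^2+|b^Tu_j|^2 .
$$
By Lemma 4,
$$
|f^TG_zf|\le\nu\sum_it_i\Lambda(l_i,t_i,r_i)\le\nu H+\nu\kappa\sum_it_i\bigl[(1-t_i)(1-2t_i)-6l_ir_i\bigr].
$$
The last sum vanishes by Newton's identity
$$
6\sum_{i<j<n}t_it_jt_n=1-3\sum_it_i^2+2\sum_it_i^3.
$$
Now (2.1) gives $h\le\gamma\nu H=(1-\eta)|T_0|_{\rm HS}$. $\square$

### 4.4 Proof of Theorem 4

*Band edges.* Let $\lambda\in\mathcal E$. Then $\lambda\ne0$ and $\lambda^2=m^2+2-2k$ with $k=\pm1$. For $L\ge1$, put $\zeta_n=(L^2+n^2)^{-1}$ and $\psi=(D_0+\lambda)(k^n\zeta_ne)_n$. Here the coordinate vector $e\in\mathbb C^2$ is chosen so that the $e$-component of $\psi_n$ has modulus $(|\lambda|+m)\zeta_n$.

Since $(D_0^2g)_n=(m^2+2)g_n-g_{n-1}-g_{n+1}$, we have
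$$
|((D_0-\lambda)\psi)_n|=|2\zeta_n-\zeta_{n-1}-\zeta_{n+1}|=O(\zeta_n^2),
$$
uniformly in $n$ and $L$. The blocks $V_n=-((D_0-\lambda)\psi)_n\psi_n^*/|\psi_n|^2$ give $D_V\psi=\lambda\psi$ and $\|V\|_1=O(\sum_n\zeta_n)=O(1/L)$. Thus $\mathcal E\subset\Omega_Q$ for all $Q>0$.

*The lower bound.* Let $\lambda\in\sigma(D_0)\setminus\mathcal E$ and $D_V\psi=\lambda\psi$ with $\psi\ne0$. In components,
$$
\begin{aligned}
(1+V_n^{12})\,y_n&=y_{n-1}+(m+\lambda-V_n^{11})\,x_n,\\
x_{n+1}&=(1+V_n^{21})\,x_n+(m-\lambda+V_n^{22})\,y_n .
\end{aligned} \tag{4.7}
$$
For large $|n|$, the vectors $\xi_n=(y_{n-1},x_n)^T$ satisfy $\xi_{n+1}=(M+O(|V_n|))\xi_n$, where
$$
M=\begin{pmatrix}1&m+\lambda\\m-\lambda&1+m^2-\lambda^2\end{pmatrix},\qquad\det M=1,\qquad\operatorname{tr}M=-2\cos2\theta.
$$
Either $M$ has distinct unimodular eigenvalues, or $m=\lambda=0$ and $M$ is the identity. In both cases $M$ is an isometry for some norm, and in that norm $\|\xi_{n+1}\|=(1+O(|V_n|))\|\xi_n\|$. Since $V$ is summable and $\xi_n\to0$ as $n\to\pm\infty$, the vector $\psi$ has finite support.

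After a translation, let $0$ and $L$ be the extreme points of the support. Equations (4.7) at $n=-1$ and $n=L+1$ give $x_0=y_L=0$. Hence $y_0\ne0$, $x_L\ne0$ and $L\ge1$. The equations at $n=0$ and $n=L$ now give $V_0^{12}=V_L^{21}=-1$. Thus $\|V\|_1\ge2$, which proves part 1.

*The case of equality.* The free solution $(X_n,Y_n)$ of (4.7) with $Y_{-1}=1$ and $X_0=0$ has
$$
Y_n=(-1)^n\,\frac{\sin((2n+1)\theta)}{\sin\theta}.
$$
If $\|V\|_1=2$, then $|V_0|=|V_L|=1$. This forces $V_0^{22}=V_L^{11}=0$, and all blocks other than $V_0$ and $V_L$ vanish. Therefore $0=y_L=y_0Y_L$, that is, $(2L+1)\theta\in\pi\mathbb Z$.

Conversely, suppose $(2L+1)\theta\in\pi\mathbb Z$ with $L\ge1$. The restriction of the free solution to $0\le n\le L$ is then an eigenvector for the potential whose only nonzero entries are $V_0^{12}=V_L^{21}=-1$. This proves part 2.

*Larger norms.* Suppose there are arbitrarily large $L$, and integers $j$, with
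$$
0\le(2L+1)\theta-\pi j\le\delta.
$$
If $\theta/\pi$ is irrational, any $\delta>0$ is allowed. If $\theta/\pi$ has an even reduced denominator $q$, then $\delta=\pi/q$ is allowed, because the numerator has arbitrarily large odd inverses modulo $q$.

For large such $L$, the angle $\theta'=\pi j/(2L+1)\in(0,\theta]$ belongs to a point $\lambda'$ with $|\lambda-\lambda'|\le2\delta/(2L+1)$. Take the potential just constructed for $\lambda'$ and add $\lambda-\lambda'$ times the identity at the sites $0,\dots,L$. The resulting operator has the eigenvalue $\lambda$, and its potential has norm at most $2+2\delta(L+1)/(2L+1)$. Hence $\lambda\in\Omega_Q$ whenever $Q>2+\delta$, which proves part 3. $\square$

### 4.5 Proofs of Corollaries 1 and 2

*Corollary 1.* Let $\lambda\in\Omega_Q\setminus\sigma(D_0)$. By Theorems 1 and 3, $Q_0:=(\gamma\nu H)^{-1}\le Q$. From $\gamma^{-2}=vw|z-z^{-1}|^2$, (2.3) and (1.4), we get
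$$
\eta=\frac{ws^2Q_0^2}{4\nu^2}. \tag{4.8}
$$
Put $\varepsilon=\frac w4\min\{Q_0^2,2\}$. Then $\varepsilon\le vw$ and $\nu\eta\ge\varepsilon s^2$. Since $\nu\le1-vw(1-s^2)$, we obtain $\nu H\le1-\varepsilon$. Therefore
$$
\gamma^{-1}\le Q_0-\tfrac w4\min\{Q_0^3,2Q_0\}.
$$
The right side increases with $Q_0$, because $w\le\frac12$. Replacing $Q_0$ by $Q$ gives (1.5).

For $\lambda\in\mathcal E$, the left side of (1.5) vanishes and the right side is non-negative. For the other embedded eigenvalues, $Q\ge2$ by Theorem 4. The right side is then at least $3|\lambda|$, while the left side is at most $2|\lambda|$. $\square$

*Corollary 2.* Put $\chi=\sqrt{1-4d^2}$, so that $2|T_0|^2=(1+\chi)|T_0|_{\rm HS}^2$. From $4d^2\le4vw=1-(2v-1)^2$ we get $2v\le1+\chi$. Thus (1.4) gives $8H^2(1-H)\ge1-\chi$, or
$$
\frac{1+\chi}{H^2}\ge\frac2{H^2}-8(1-H).
$$
The inequality $2HE\ge1$ means that $H\ge H_*:=(1+\sqrt5)/4$. Since $H_*^3>\frac12$, the right side above increases for $H\ge H_*$. Its value at $H_*$ is $H_*^{-2}$, because $8H_*^2(1-H_*)=1$. By Theorem 3,
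$$
h^2\le H^2|T_0|_{\rm HS}^2\le2H_*^2|T_0|^2 .
$$
The lower bound is in Theorem 2. $\square$

## 5 Optimality in the massless case

In this section $m=0$, so $w_0=w_1=\frac12$. We use the matrix $G_z$ also for $|z|=1$. Inequality (1.5) confines the discrete eigenvalues to a region bounded by Cassini ovals. We first show that this region meets the essential spectrum in exactly the right set.

**Theorem 5.** *Let $m=0$ and $0<Q\le\sqrt5-1$. Then*
$$
\overline{\Omega_Q\setminus[-2,2]}\cap[-2,2]=\bigl\{\lambda\in[-2,2]:\sqrt{4-\lambda^2}\le2Q-\tfrac14Q^3\bigr\}.
$$
*In particular, $\sqrt5-1$ is the least $Q$ for which all of $[-2,2]$ is approached by discrete eigenvalues, and the coefficient $\frac14$ in (1.5) cannot be increased. The upper constant in (1.6) cannot be decreased.*

*Proof.* Corollary 1 gives the inclusion from left to right.

For the converse, take $z=e^{\mathrm i\theta}$ with $\theta\in(0,\pi)$ and $\theta/\pi$ irrational. At this point $\nu=1$, $d=\frac12\sin\theta$ and $\gamma=1/\sin\theta$. Let $u$ be a unit vector, and let $\check u$ be $u$ with its components exchanged. For the two-site vector $f_0=u/2$, $f_L=\check u/2$, formula (2.2) reads
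$$
f^TG_zf=\tfrac12u^TAu+\tfrac12z^{2L-1}(a^Tu)^2.
$$
The powers $z^{2L-1}$ are dense in the unit circle. Hence the supremum of the modulus over $u$ and $L$ is $\Lambda=\Lambda(0,\frac12,\frac12)$.

Equations (4.1) and (4.2) give $\Lambda^2(1-\Lambda)=d^2/2$. The choice $u=(\bar z,1)^T/\sqrt2$ shows that $\Lambda\ge\frac34$. By (1.4), therefore, $\Lambda=H$.

Now let $\lambda_s=sz+(sz)^{-1}$ with $s\uparrow1$. For each fixed $f$, the form $f^TG_{sz}f$ is continuous in $s$. Together with Theorem 3, this gives
$$
\lim_{s\uparrow1}h(\lambda_s)=\frac H{\sin\theta}=:\frac1{Q_0}.
$$
Here $Q_0\le1/H_*=\sqrt5-1$. By (4.8), $\eta=Q_0^2/8$, so $2\sin\theta=2Q_0-Q_0^3/4$.

If $2\sin\theta<2Q-Q^3/4$, then $Q_0<Q$. By Theorem 1, $\lambda_s\in\Omega_Q$ for $s$ close to $1$. The limits $2\cos\theta$ obtained in this way are dense in the set on the right, which proves the equality.

Finally,
$$
\lim_{s\uparrow1}\frac{h(\lambda_s)}{|T_0|}=\frac{\sqrt2\,H}{\sqrt{1+|\cos\theta|}},
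$$
and this tends to $\sqrt2\,H_*=(1+\sqrt5)/(2\sqrt2)$ as $\theta\to\pi/2$. $\square$

Two sites suffice for these limits. Along the imaginary axis, however, the extremal potentials need more and more sites.

**Theorem 6.** *Let $m=0$ and $N\ge1$. For all sufficiently small $y>0$, every potential with at most $N$ nonzero blocks and with $\mathrm iy\in\sigma_{\rm p}(D_V)$ satisfies $\|V\|_1>1/h(\mathrm iy)$.*

*Proof.* Let $\phi_N$ be the supremum of $|f^TG_{\mathrm i}f|$ over $f$ with $\|f\|_1=1$ and at most $N$ occupied sites. Put $\phi=\sup_N\phi_N$. By (2.2), changing the distances between occupied sites only produces signs, which can be absorbed into $f$. Hence $\phi_N$ is attained.

We claim that $\phi_N<\phi$. Otherwise there is a finitely supported $f$ with $\|f\|_1=1$ and $f^TG_{\mathrm i}f=\phi$. We may assume that no two occupied sites are adjacent. Denote the scalar components of $f$ by $F_\alpha$, and those of $G_{\mathrm i}f$ by $\Psi_\alpha$.

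Varying $f$ as in Lemma 2, now at every site, we find that $(\Psi_{2n},\Psi_{2n+1})^T$ equals $\phi\bar f_n/|f_n|$ at occupied sites and has norm at most $\phi$ elsewhere. Moreover,
$$
\Psi_{\alpha-1}+\Psi_{\alpha+1}=\mathrm iF_\alpha .
$$
Thus $|\Psi_{\alpha-1}|=|\Psi_{\alpha+1}|$ when $\alpha$ belongs to an empty site. Comparing an occupied site $n$ with its two empty neighbours gives
$$
|\Psi_{2n-1}|\le|\Psi_{2n+1}|,\qquad|\Psi_{2n+2}|\le|\Psi_{2n}|.
$$
So $|\Psi_\alpha|$ is non-decreasing along odd indices and non-increasing along even indices.

Far to the left and far to the right, $|\Psi_\alpha|$ equals $\frac12|F_{\rm e}\pm\mathrm iF_{\rm o}|$, respectively, for both parities. Here $F_{\rm e}=\sum_n(-1)^nF_{2n}$ and $F_{\rm o}=\sum_n(-1)^nF_{2n+1}$. The two monotonicities then force $|\Psi_\alpha|=\phi/\sqrt2$ for all $\alpha$. Hence $|F_{2n}|=|F_{2n+1}|$ for all $n$, so $|F_{\rm e}|,|F_{\rm o}|\le1/\sqrt2$, and
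$$
\phi^2=\tfrac12\bigl(|F_{\rm e}|^2+|F_{\rm o}|^2\bigr)\le\tfrac12 .
$$
But the one-site vector $(\cos\frac\pi8,-\mathrm i\sin\frac\pi8)^T$ gives the value $1/\sqrt2$. It is then a maximiser whose components have different moduli, contrary to what we just showed for every finitely supported maximiser. This proves the claim.

The point $\lambda=\mathrm iy$ corresponds to $z=\mathrm is$ with $y=s^{-1}-s$. By continuity for fixed $f$, we have $h(\mathrm iy)>\gamma\phi_N$ for small $y$.

Let $V$ have at most $N$ nonzero blocks, and let $W$ be as in Lemma 3. By (3.1), $\|WG_{\mathrm i}W\|\le\phi_N\|V\|_1$. The matrix $WG_{\mathrm is}W$ is the entrywise product of $WG_{\mathrm i}W$ with the positive semidefinite matrix $(s^{|\alpha-\alpha'|})$. By Schur's theorem [4, Sec. 5.5], entrywise multiplication by a positive semidefinite matrix with unit diagonal does not increase the operator norm. If $\mathrm iy$ is an eigenvalue of $D_V$, then Lemma 3 and (2.1) give
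$$
1\le\gamma\|WG_{\mathrm is}W\|\le\gamma\phi_N\|V\|_1<h(\mathrm iy)\|V\|_1 . \qquad\square
$$
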